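\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\vec{\varepsilon}}
\newcommand{\U}{\mathsf{U}}

\begin{document}

\title[$(1,n)$-sign solitary waves]{Existence and long-time asymptotics of $(1,n)$-sign solitary waves for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
\[
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R^d,
\]
that converge to a sum of one positive and $n$ negative ground states. Here $\alpha>0$, $2\le d\le5$, $p>2$ is energy sub-critical, and no symmetry is assumed. We prove that such solutions exist if and only if $\R^d$ contains $n$ unit vectors at mutual distances greater than $1$, and that their centers, divided by $\log t$, always converge. We determine all the limits when $n\le5$, and for every $n$ all the limits in which the positive soliton is at the barycenter. For $d\ge3$ and $n=11$ we construct a solution whose positive soliton escapes to infinity.
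\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}
Let $\alpha>0$, $2\le d\le5$ and $f(u)=|u|^{p-1}u$, where $p>2$, and $p<\frac{d+2}{d-2}$ if $d\ge3$. The equation
\begin{equation}\label{DNKG}\tag{DNKG}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-f(u)=0
\end{equation}
is locally well-posed for $\vec u=(u,\partial_tu)\in\mathcal H=H^1(\R^d)\times L^2(\R^d)$, with a lifespan bounded below in terms of the norm of the data \cite{BRS}. Its energy is $E(\vec u)=\frac12\|\vec u\|_{\mathcal H}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}$. The ground state $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=f(Q)$.

\begin{definition}
A global solution of \eqref{DNKG} is a \emph{$(1,n)$-sign solitary wave} if there are $z_0,\dots,z_n:[0,\infty)\to\R^d$ such that
\[
\ve=(\varepsilon,\eta):=\Bigl(u-Q(\cdot-z_0)+\sum_{k=1}^nQ(\cdot-z_k),\ \partial_tu\Bigr)\to0\quad\text{in }\mathcal H
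\]
and $D:=\min_{j\ne k}|z_j-z_k|\to\infty$ as $t\to\infty$.
\end{definition}

\subsection{Long-time asymptotics of multi-soliton solutions}
The case $n=1$ was settled by C\^ote, Martel, Yuan and Zhao \cite{CMYZ}, so we assume $n\ge2$. Ishizuka showed that the centers become collinear when $n=2$ \cite{I2}. For $n=3$ he showed that $z_0$ converges and that $z_1,z_2,z_3$ form an expanding equilateral triangle around it \cite{I3}. More recently he proved that no $(1,n)$-sign solitary wave exists when $d=2$ and $n\ge6$ \cite{I5}. In the other direction, C\^ote and Du \cite{CD} used symmetry to construct solutions modeled on certain regular polytopes with their center. We treat all $n$ and all $2\le d\le5$.

\subsection{Main results}
Define
\begin{align*}
\mathcal K_n&=\{\omega\in(S^{d-1})^n:\ |\omega_j-\omega_k|\ge1\text{ for }j\ne k\},\\
\mathcal S_n&=\{\omega\in(S^{d-1})^n:\ |\omega_j-\omega_k|>1\text{ for }j\ne k\}.
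\end{align*}
We call $\omega$ \emph{balanced} if $\sum_k\omega_k=0$. The largest $n$ with $\mathcal S_n\neq\emptyset$ is the strict kissing number $N_d$, also called the strict Hadwiger number of the ball.

\begin{theorem}\label{thmA}
A $(1,n)$-sign solitary wave exists if and only if $n\le N_d$.
\end{theorem}

One has $N_2=5$ and $N_3=12$ \cite[Section 2.3]{S}. Moreover $N_4\le23$, since the $24$-cell is the only element of $\mathcal K_{24}$ in $\R^4$ up to isometry \cite{LLM}, and it is not in $\mathcal S_{24}$. For $d=2$, the nonexistence part of Theorem \ref{thmA} is the theorem of \cite{I5}.

In the next statement $L$ solves $\dot L=\F(L)$, where $\F$ is the two-soliton force of Section 2.1. For a constant $c_0=c_0(d,\alpha,p)$,
\begin{equation}\label{L}
L(t)=\log t-\frac{d-1}2\log\log t+c_0+O\Bigl(\frac{\log\log t}{\log t}\Bigr).
\end{equation}

\begin{theorem}\label{thmB}
Let $\vec u$ be a $(1,n)$-sign solitary wave, with centers chosen as in Section 2.2.
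\begin{enumerate}
\item We have $\|\ve(t)\|_{\mathcal H}\le t^{-1+o(1)}$, and there is $\omega\in\overline{\mathcal S_n}$ such that, with $b=\frac1{n+1}\sum_k\omega_k$,
\[
\frac{z_0(t)}{\log t}\to-b,\qquad \frac{z_k(t)}{\log t}\to\omega_k-b\quad(1\le k\le n).
\]
\item If $n\le5$, or if $\omega\in\mathcal S_n$, then $\omega$ is balanced.
\item If $\omega\in\mathcal S_n$ and $n\ge3$, then $\|\ve(t)\|_{\mathcal H}\lesssim t^{-1}$, and there are $z_\infty\in\R^d$ and $\delta>0$ such that
\[
|z_0(t)-z_\infty|+\sum_{k=1}^n|z_k(t)-z_\infty-L(t)\omega_k|\lesssim t^{-\delta}.
\]
\end{enumerate}
\end{theorem}

We call $\omega$ the \emph{limit configuration} of $\vec u$.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item A balanced $\omega$ is the limit configuration of some $(1,n)$-sign solitary wave if and only if $\omega\in\overline{\mathcal S_n}$. For $n\le5$, the limit configurations are exactly the balanced elements of $\mathcal K_n$.
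\item If $d\ge3$, there is a $(1,11)$-sign solitary wave with $b\ne0$. In particular $|z_0(t)|\sim\log t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Three unit vectors with sum zero form an equilateral triple, which lies in $\mathcal S_3$. So for $n=3$, Theorem \ref{thmB} gives the main theorem of \cite{I3}, with a polynomial rate around $L(t)$. As in the restatement of that theorem in \cite{I4}, the remainder is measured from the moving center $z_0(t)$.
\end{remark}

\begin{remark}
For $d=2$ the theorems list all limit configurations for all $n$. For instance, every rectangle with aspect ratio in $[1,\sqrt3]$ occurs; the non-square ones are not covered by the method of \cite{CD}. For $d\ge3$ we do not classify the unbalanced limits, beyond the necessary condition \eqref{FJ}. The least $n$ for which one occurs lies between $6$ and $11$, and we do not determine it.
\end{remark}

\subsection{Difficulties and ideas for the main results}
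The centers follow a perturbed gradient flow in which $z_0$ repels the other points and these attract each other. The forces can cancel at leading order. In the plane this happens only for a regular hexagon, but for $d\ge3$ there are many such configurations, and they may coexist at different scales. Moreover, Theorem \ref{thmC}(2) shows that the attraction cannot always be neglected in the limit, as it could in \cite{I3}.

We do not classify the cancellations. Instead we observe that near an equilibrium the attraction between $z_j$ and $z_k$ cannot exceed the repulsion between $z_0$ and $z_k$. This gives a sign to $|z_j-z_k|-|z_k-z_0|$, and resolution of singularities turns the sign into a quantitative bound (Section 3). The bound yields a Lyapunov function and a \L ojasiewicz inequality for the rescaled centers (Section 4). For existence we prescribe the radii at time $0$ and the directions at time $T$, and we continue in $T$ by degree theory (Section 6).

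\subsection{Previous results}
For the one-dimensional problem see \cite{CMY}, and for two solitons of each sign see \cite{I4}. We use the modulation of \cite{IN,I2} and the energy functional of \cite{CMYZ}. For $d=2$, the paper \cite{I5} already contains the bound $\|\ve\|_{\mathcal H}\lesssim\F(D)$, the Fermat-point estimate for three-soliton interactions, and the use of mixed derivatives and Euler's identity for the pair interactions. Section 2 gives the versions of these that we need. An almost monotone normalized moment of inertia was used in \cite{I4} to obtain subsequential limits. The passage from a gradient inequality to finite length is due to \L ojasiewicz \cite{Lo}.

\subsection{Notation}
For distinct $j,k\in\{1,\dots,n\}$ we write
\begin{gather*}
\rho_k=|z_k-z_0|,\qquad u_k=\frac{z_k-z_0}{\rho_k},\qquad \rho_{kj}=|z_k-z_j|,\qquad e_{kj}=\frac{z_k-z_j}{\rho_{kj}},\\
q_{kj}=\rho_{kj}-\rho_k,\qquad \delta_{kj}=|q_{kj}|+|q_{jk}|.
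\end{gather*}
The $L^2$ product is $\langle\cdot,\cdot\rangle$, and $\|\ve\|=\|\ve\|_{\mathcal H}$. Constants may depend on $d,\alpha,p,n$. The letters $c$ and $\kappa$ denote small positive constants, which we decrease when needed. We fix
\[
\sqrt3<\theta'<\theta<\theta_0:=\sqrt3+(2-\sqrt3)\min(p-2,1)\le2 .
\]

\section{Preliminaries}
\subsection{Basic properties of the ground state}
Write $Q(x)=q(|x|)$. Recall that $q'<0$, that $q(r)$ and $-q'(r)$ both equal $c_qr^{-\frac{d-1}2}e^{-r}(1+O(1/r))$, and that $|\nabla^jQ|\lesssim Q$ for $j\le3$. Let $\mathbf e$ be a unit vector, $v=Q$, $w=Q(\cdot-r\mathbf e)$ and $C_\star=2\alpha\|\partial_1Q\|_{L^2}^2$. Define $G$ and $P$ by
\[
C_\star G(r)=E(v-w,0)-2E(Q,0),\qquad C_\star(G+P)(r)=2E(Q,0)-E(v+w,0),
\]
and put $\F=-G'$, $\PP=-P'$ and $\gamma=\min(\frac{p+1}2,2)>\frac32$.

\begin{lemma}\label{pair}
There is $c_\F>0$ such that, for large $r$,
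\begin{gather*}
\F=c_\F r^{-\frac{d-1}2}e^{-r}\bigl(1+O(\tfrac1r)\bigr),\qquad -\F',\,G=\F\bigl(1+O(\tfrac1r)\bigr),\\
|\F''|\lesssim\F,\qquad |\PP|+|\PP'|\lesssim r^de^{-\gamma r}.
\end{gather*}
If $p<3$, then also
\begin{equation}\label{P}
r^{-C}e^{-\gamma r}\lesssim\PP\le(\gamma+C/r)P+Ce^{-\theta r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_\pm=|v\pm w|^{p+1}-v^{p+1}-w^{p+1}\mp(p+1)(v^pw+vw^p)$ and $J=J_++J_-$. The equation of $Q$ gives
\[
C_\star G=\int v^pw-\frac1{p+1}\int J_-,\qquad C_\star P=\frac1{p+1}\int J .
\]
For $j\le3$ we have $|(w\partial_w)^jJ_\pm|\lesssim\max(v,w)^{p-1}\min(v,w)^2\lesssim(vw)^\gamma$. Hence $\int J_\pm$ and its first three derivatives in $r$ are $O(r^de^{-\gamma r})$. The first two derivatives of $\int v^pw$ have the stated asymptotics by \cite[Section 2.1]{I3}, and the third is $O(q(r))$. This proves the first assertions.

Let $p<3$. The function $J$ vanishes on the axes, and $J_{vw}=p(p+1)\bigl((v+w)^{p-1}-|v-w|^{p-1}\bigr)\ge0$. Therefore
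\[
\int J=\iint J_{vw}(q(s),q(s'))\,q'(s)q'(s')\,|B(0,s)\cap B(r\mathbf e,s')|\,ds\,ds'.
\]
The volume is nonincreasing in $r$, and its derivative is at most $-c$ for $s,s'\in[\frac r2+1,\frac r2+2]$. Thus $\PP\gtrsim q(r/2)^{p+1}$, which is the lower bound.

For the upper bound, center $v$ and $w$ at $\mp r\mathbf e/2$. Since $J_v,J_w\ge0$,
\[
-\frac d{dr}\int J\le\frac12\int\bigl(J_v|\nabla v|+J_w|\nabla w|\bigr).
\]
At distance at least $cr$ from both centers, $|\nabla v|/v$ and $|\nabla w|/w$ are at most $1+C/r$, and we use $vJ_v+wJ_w=2\gamma J$. The remaining region contributes $O(r^de^{-2(1-c)r})=O(e^{-\theta r})$.
\end{proof}

Integrating $dt=dL/\F(L)$ gives \eqref{L}. When $p\ge3$, $\PP$ is $O(e^{-\theta r})$, and \emph{from now on we replace $P$ by $0$ in that case}. Thus $\PP\ge0$ in all cases. We define
\[
U(z)=\sum_{k=1}^nG(\rho_k)-\sum_{1\le j<k\le n}(G+P)(\rho_{jk}).
\]

\subsection{Basic properties of the dynamics}
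Put $Q_0=Q(\cdot-z_0)$, $Q_k=-Q(\cdot-z_k)$ for $k\geq1$, and $Q_\Sigma=\sum_kQ_k$. Fix a small $\delta_0>0$. We call a solution \emph{modulated} on an interval if it is given with $C^1$ centers such that
\begin{equation}\label{mod}
\|\ve\|<\delta_0,\qquad D>1/\delta_0,\qquad\langle\eta+2\alpha\varepsilon,\nabla Q_k\rangle=0\quad(0\le k\le n).
\end{equation}
By the implicit function theorem, the last condition determines $z$ locally uniquely and continuously in terms of $\vec u$. A solitary wave is modulated for large $t$ \cite[Lemma 3.2]{I2}, and we always use these centers.

Let $Y$ be the normalized radial eigenfunction of $-\Delta+1-pQ^{p-1}$ for its negative eigenvalue $-\nu_0^2$. Put
\[
\nu^\pm=-\alpha\pm\sqrt{\alpha^2+\nu_0^2},\qquad\beta_k^\pm=\langle\eta-\nu^\mp\varepsilon,Y(\cdot-z_k)\rangle .
\]

\begin{lemma}\label{reduction}
Assume that $\vec u$ is a $(1,n)$-sign solitary wave and $t$ is large. Alternatively, assume that $\vec u$ is modulated on $[0,T]$ with $\beta^+(T)=0$ and $\|\ve(0)\|\lesssim|\beta^+(0)|$, and that $t\in[0,T]$. Then $\|\ve\|\lesssim\F(D)$ and
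\begin{equation}\label{ode}
\dot z=-\nabla U(z)+O(e^{-\theta D}).
\end{equation}
The constants do not depend on $T$.
\end{lemma}

\begin{proof}
Let $\vec u$ be modulated on $[0,T]$, and put $\mathcal G=f(Q_\Sigma)-\sum_kf(Q_k)$. Then
\begin{align*}
\partial_t\varepsilon&=\eta+\textstyle\sum_k\dot z_k\cdot\nabla Q_k,\\
\partial_t\eta&=\Delta\varepsilon-\varepsilon+f(Q_\Sigma+\varepsilon)-f(Q_\Sigma)-2\alpha\eta+\mathcal G.
\end{align*}
Both $\mathcal G$ and $(f'(Q_\Sigma)-f'(Q_k))Q_k$ are bounded by $C\sum_{i\neq j}|Q_i|^{p-1}|Q_j|$, whose $L^2$ norm is $O(\F(D))$ \cite[Section 2]{CD}. Also $\int|\nabla Q_j||\nabla Q_k|\lesssim D^de^{-D}$ for $j\ne k$. Differentiating the orthogonality in \eqref{mod}, we get $|\dot z|\lesssim\F(D)+\|\ve\|^2$, and then
\begin{equation}\label{zdot}
C_\star\dot z_k=-\langle\mathcal G,\nabla Q_k\rangle+O(e^{-\theta D}+\|\ve\|^2).
\end{equation}

Step 1: the force. Let $\mathcal G_{kj}=f(Q_k+Q_j)-f(Q_k)-f(Q_j)$. Then $\langle\mathcal G_{kj},\nabla Q_k\rangle=\nabla_{z_k}E(Q_k+Q_j,0)$. Since $f\in C^2$,
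\[
\Bigl|\mathcal G-\sum_{j\ne k}\mathcal G_{kj}\Bigr||\nabla Q_k|\lesssim\max_l|Q_l|^{p-2}\sum_{i<j,\ i,j\ne k}|Q_iQ_jQ_k|.
\]
Let $m=\min_l|x-z_l|$ and $s=|x-z_i|+|x-z_j|+|x-z_k|$. The triangle inequality gives $s\ge2D-m$.

We also have $s\ge\sqrt3D$. Indeed, $s$ is minimal either at a vertex, where $s\geq 2D$, or at the Fermat point. At the Fermat point the two smallest distances $s_1\le s_2$ satisfy $D^2\le s_1^2+s_1s_2+s_2^2\le\frac13(s_1+2s_2)^2$.

Hence $s+(p-2)m\ge\theta_0D$, and so $\langle\mathcal G,\nabla Q_k\rangle=C_\star\nabla_{z_k}U+O(e^{-\theta D})$. By \eqref{zdot}, it remains to bound $\ve$.

Step 2: the remainder. The equations for $\ve$ and \eqref{mod} give
\begin{equation}\label{modes}
|\dot\beta_k^\pm-\nu^\pm\beta_k^\pm|+\Bigl|\Bigl(\frac d{dt}+2\alpha\Bigr)\langle\varepsilon,\nabla Q_k\rangle\Bigr|\lesssim\F(D)+\|\ve\|^2.
\end{equation}
For a small $\mu>0$ define
\begin{align*}
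\mathcal E=\int\Bigl\{&|\nabla\varepsilon|^2+(1-\mu(2\alpha-\mu))\varepsilon^2+(\eta+\mu\varepsilon)^2\\
&-\tfrac2{p+1}\bigl(|Q_\Sigma+\varepsilon|^{p+1}-|Q_\Sigma|^{p+1}\bigr)+2f(Q_\Sigma)\varepsilon\Bigr\}.
\end{align*}
Differentiation gives $\dot{\mathcal E}\le-2\mu\mathcal E+C\|\ve\|(\F(D)+\|\ve\|^2)$. The coercivity of the linearized operator, localized around each center as in \cite{CMYZ,CD}, gives
\[
c\|\ve\|^2\le\mathcal E+C\sum_k\bigl(|\beta_k^+|^2+|\beta_k^-|^2+|\langle\varepsilon,\nabla Q_k\rangle|^2\bigr).
\]
Fix $c_1\ll\min(\mu,\alpha,\nu^+)$ and put
\[
\chi(t)=\F(D(t))+e^{-c_1t}\|\ve(0)\|+e^{-c_1(T-t)}|\beta^+(T)|,\qquad M=\sup_{[0,T]}\|\ve\|/\chi .
\]
For small $\delta_0$ we have $|\frac d{dt}\log\F(D)|\le c_1/2$, and so $|\dot\chi|\le c_1\chi$. Integrate $\beta^+$ backward from $T$, and integrate $\beta^-$, $\langle\varepsilon,\nabla Q_k\rangle$ and $\mathcal E$ forward from $0$. This gives $M^2\lesssim1+M+\delta_0M^2$. Hence $\|\ve\|\lesssim\chi$.

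For a solitary wave, shift the time origin, let $T\to\infty$, and use $e^{-c_1t}=o(\F(D))$. In the other case, \eqref{modes} now gives $|\beta^+(0)|\lesssim\F(D(0))+\delta_0\|\ve(0)\|$. Thus $\|\ve(0)\|\lesssim\F(D(0))$ and $\chi\lesssim\F(D)$.
\end{proof}

\subsection{A lemma on analytic functions}

\begin{lemma}\label{vf}
Let $g_1,\dots,g_N$ be real analytic on a connected open set in $\R^m$, and let $K$ be a compact subset. There are $\sigma\in(0,\frac12)$ and $\epsilon_0,C>0$ with the following property. For $x\in K$ and $0<\epsilon\le\epsilon_0$ there is $v\in\R^m$ with $|v|\le C\epsilon^\sigma$ such that
\[
\nabla g_i(x)\cdot v=\varpi_ig_i(x),\qquad\tfrac12\le\varpi_i\le C,
\]
for every $i$ with $|g_i(x)|\le\epsilon$.
\end{lemma}

\begin{proof}
Discard the $g_i$ that vanish identically. By resolution of singularities \cite[Section 4]{BM}, there is a proper surjective analytic map $\pi$ from an analytic manifold onto the open set such that $\prod_ig_i\circ\pi$ is locally a monomial times a nonvanishing function. The same is then true of each factor. Cover $\pi^{-1}(K)$ by finitely many relatively compact charts on whose closures $g_i\circ\pi=h_i(y)y^{\alpha_i}$ with $h_i\neq0$. Choose $\sigma$ with $\sigma|\alpha_i|<1$ for all $i$ and all charts.

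For $x=\pi(y)$ put $I=\{l:|y_l|\le\epsilon^\sigma\}$ and $v=d\pi(y)\sum_{l\in I}y_l\partial_l$. Then
\[
\nabla g_i\cdot v=\Bigl(\sum_{l\in I}\alpha_{i,l}+O(\epsilon^\sigma)\Bigr)g_i.
\]
If the sum vanishes, then $|g_i(x)|\gtrsim\epsilon^{\sigma|\alpha_i|}$, and so $|g_i(x)|>\epsilon$ for small $\epsilon$.
\end{proof}

\section{Estimates on interactions between like-signed solitons}
There is no time in this section. We fix a configuration $z$ and a number $\Lambda$, with $D$ and $\Lambda$ large, such that
\begin{equation}\label{phi}
\phi:=\F(\Lambda)\ge|\nabla U(z)|+e^{-\theta D}.
\end{equation}
In particular $\Lambda\le2D$. The symbol $o(1)$ refers to $D\to\infty$. Let $(g_i,c_i)$ run over the finite list
\[
(\rho_k,1),\quad(\rho_{jk},1),\quad(\rho_{jk},1/\gamma),\quad(q_{kj},0),\quad(\rho_j-\rho_k,0).
\]
Each $g_i$ is translation invariant, homogeneous of degree one, and analytic where the points are distinct. Our goal is the following.

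\begin{proposition}\label{static}
Under \eqref{phi} we have $\phi\ge e^{-\theta'D}$, and there are real numbers $\lambda_i$ such that
\begin{gather}
-\nabla U=\sum_i\lambda_i\nabla g_i(z)+O(D^{-\kappa}\phi),\qquad\sum_i|\lambda_i||g_i(z)-c_i\Lambda|\lesssim D^{1-\kappa}\phi,\label{dec}\\
\sum_i|\lambda_i|c_i\lesssim\phi,\qquad U\le\sum_i\lambda_ic_i+CD^{-\kappa}\phi.\label{dec2}
\end{gather}
\end{proposition}

We translate so that $z_0=0$. A pair of distinct indices $k,j\ge1$ is called a \emph{cable}, and $\T_{kj}=(\F+\PP)(\rho_{kj})$ is its \emph{tension}. Sets of cables are symmetric sets of ordered pairs. The force on $z_k$ is
\begin{equation}\label{X}
X_k=-\nabla_{z_k}U=\F(\rho_k)u_k-\sum_j\T_{kj}e_{kj},\qquad|X_k|\le\phi,
\end{equation}
and the law of cosines gives
\begin{equation}\label{cos}
u_k\cdot e_{kj}=\frac{\rho_k^2+\rho_{kj}^2-\rho_j^2}{2\rho_k\rho_{kj}}.
\end{equation}

\subsection{Distance analysis I}

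\begin{lemma}\label{one}
We have $\T_{kj}\lesssim\F(\rho_k)+\phi$. Consequently there is a constant $M$ such that $\T_{kj}\ge M\phi$ implies $\rho_{kj}\le2D$, $q_{kj}\ge-C$ and $u_k\cdot e_{kj}\ge\frac15$.
\end{lemma}

\begin{proof}
All forces between points at distance more than $2D$ are $O(\phi)$. Consider a connected component of the graph formed by the cables of length at most $2D$.

If $\rho_k>2D$ throughout the component, fix $i$ in it, multiply \eqref{X} by $z_k-z_i$ and sum. This gives $\sum\T_{kj}\rho_{kj}\lesssim D\phi$, so all its tensions are $O(\phi)$.

Otherwise $\rho_k\le2nD$ throughout the component. By \eqref{cos}, $u_k\cdot e_{kj}\ge\frac1{4n}$ when $\rho_j\le\rho_k$. Multiply \eqref{X} by $u_k$ and argue by induction in the order of decreasing $\rho_k$. The cables with $\rho_j>\rho_k$ have already been bounded by $C(\F(\rho_j)+\phi)$, and the first claim follows.

If $\T_{kj}\ge M\phi$, we deduce $\rho_j,\rho_k\le\rho_{kj}+C$. Then \eqref{cos} gives $u_k\cdot e_{kj}\ge\rho_k/(2\rho_{kj})-o(1)\ge\frac15$.
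\end{proof}

\subsection{Distance analysis II}
Suppose that $\delta_{ki}$ and $\delta_{kj}$ are $o(D)$. The angle between $u_k$ and $e_{kj}$ is $\frac\pi3+O(\delta_{kj}/D)$, and likewise for $e_{ki}$. The angle between $e_{ki}$ and $e_{kj}$ is at most the sum of these two. Hence
\begin{equation}\label{angle}
e_{ki}\cdot(u_k+e_{kj})\ge-C(\delta_{ki}+\delta_{kj})/D.
\end{equation}
We use this together with the following consequence of \eqref{X}:
\begin{equation}\label{test}
(1+u_k\cdot e_{kj})(\F(\rho_k)-\T_{kj})=X_k\cdot(u_k+e_{kj})+\sum_{i\ne j}\T_{ki}\,e_{ki}\cdot(u_k+e_{kj}).
\end{equation}

\begin{lemma}\label{key}
Let $\psi\ge\phi$. Let $A$ be a set of cables with $\T_{kj}\ge M\phi$ and $q_{kj}\le\sqrt D$. Assume that every other cable sharing an endpoint with $A$ has tension at most $\psi$. Then
\[
\mathcal D:=\sum_A\T_{kj}|q_{kj}|\lesssim D^{1-\kappa}\psi,\qquad\Bigl|\sum_A\T_{kj}\nabla q_{kj}\Bigr|\lesssim\psi,
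\]
and $m_k:=\F(\rho_k)-\frac12\sum_{j:(k,j)\in A}\T_{kj}=O(\psi)$ at every endpoint $k$ of $A$.
\end{lemma}

\begin{proof}
Let $(k,j)$ have the largest tension among the cables of $A$ at $k$. Then $\T_{ki}\delta_{kj}\le\T_{kj}\delta_{kj}$ for $(k,i)\in A$. So \eqref{angle} and \eqref{test} give
\[
\T_{ki}\le\T_{kj}\le\F(\rho_k)+C(\psi+\mathcal D/D)\qquad\text{for }(k,i)\in A.
\]
If $q_{ki}<0$, then $\T_{ki}-\F(\rho_k)\gtrsim\T_{ki}|q_{ki}|$, because $\PP\ge0$ and $q_{ki}\ge-C$. The negative parts therefore satisfy
\begin{equation}\label{neg}
\sum_A\T_{kj}q_{kj}^-\lesssim\psi+\mathcal D/D.
\end{equation}
Multiplying \eqref{X} by $u_k$ gives $|m_k|\lesssim\psi+\mathcal D/D$. Taking gradients with respect to the endpoints of $A$, we can write \eqref{X} as
\[
\sum_km_k\nabla\rho_k-\frac12\sum_A\T_{kj}\nabla q_{kj}=O(\psi).
\]
Thus $|\sum_A\T_{kj}\nabla q_{kj}|\lesssim\psi+\mathcal D/D$.

The endpoints of $A$, divided by $D$, lie in a fixed compact set of configurations of distinct nonzero points. Apply Lemma \ref{vf} there to the functions $q_{kj}$, with $\epsilon=D^{-1/2}$. Pairing the last estimate with $v$, we obtain
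\[
\sum_A\T_{kj}q_{kj}^+\lesssim\sum_A\T_{kj}q_{kj}^-+D^{1-\kappa}(\psi+\mathcal D/D).
\]
With \eqref{neg} this gives $\mathcal D\lesssim D^{1-\kappa}\psi+D^{-\kappa}\mathcal D$, and the lemma follows.
\end{proof}

\subsection{Distance analysis III}
Call a cable \emph{long} if $\max(q_{kj},q_{jk})>\sqrt D$. Let $\psi$ be the maximum of $M\phi$ and the tensions of the long cables.

Suppose that $\F(\rho_{k_0})\ge e^{\sqrt D/2}\psi$. The connected component $H$ of $k_0$ in the graph of cables with $\delta_{kj}\le1$ is then called a \emph{ring}. We denote by $B$ the set of these cables in $H$. Any other cable with an endpoint in $H$ is \emph{external}.

\begin{lemma}\label{ring}
We have $\psi\lesssim\phi$, and every ring has the following properties.
\begin{enumerate}
\item Each $k\in H$ has exactly two neighbors $i,j$ in $B$, and $u_k=e_{ki}+e_{kj}+o(1)$. In particular $\sum_Hu_k=o(1)$.
\item The external tensions are $O(\phi)$, and $\PP(\rho_{kj})\lesssim\phi$ on $B$.
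\item $\sum_H\F(\rho_k)-\frac12\sum_B\F(\rho_{kj})=O(\phi/D)$.
\item $\sum_Hu_k\cdot X_k\le-\sum\T_{kj}\,u_k\cdot e_{kj}+CD^{-\kappa}\phi$, where the sum on the right is over the external cables $(k,j)$ with $k\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\rho_{k_0}$. The radii in $H$ and the lengths in $B$ are $\rho+O(1)$, so the corresponding forces are comparable to $\F(\rho)$. Let $\psi_1$ be the maximum of $M\phi$ and the external tensions. Lemma \ref{key}, applied to all cables of tension greater than $\psi$, shows that $\psi_1\lesssim D\psi$, because external cables have $\delta_{kj}>1$. Hence
\[
\epsilon:=\psi_1/\F(\rho)\lesssim De^{-\sqrt D/2}.
\]
Now apply Lemma \ref{key} to $B$ and $\psi_1$. It gives $|q_{kj}|\lesssim D^{1-\kappa}\epsilon$ on $B$, so all these radii and lengths are $\rho+O(D\epsilon)$. Divide \eqref{X} by $\F(\rho)$ and use $u_k\cdot e_{kj}=\frac12+o(1)$ on $B$. This gives (1); the last claim in (1) follows from $e_{kj}=-e_{jk}$.

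Let $\Sigma=\sum_Bq_{kj}$. The tensions in $B$ agree up to a factor $1+O(D\epsilon)$, so Lemma \ref{key} gives $|\nabla\Sigma|\lesssim D\epsilon$. Apply Lemma \ref{vf} to the single function $\Sigma$, at the configuration divided by $D$. It gives $|\Sigma|\lesssim D^2\epsilon^{1+\sigma}$. By (1) and Taylor's formula,
\begin{align*}
\sum_H\F(\rho_k)-\frac12\sum_B\F(\rho_{kj})&=\frac12\sum_B\bigl(\F(\rho_k)-\F(\rho_{kj})\bigr)\\
&=-\frac12\F'(\rho)\Sigma+O(\F(\rho)D^2\epsilon^2)=O(\psi_1/D).
\end{align*}
Lemma \ref{key} also gives $\sum_B\T_{kj}|u_k\cdot e_{kj}-\frac12|\lesssim D^{-\kappa}\psi_1$. Therefore
\[
\sum_Hu_k\cdot X_k=-\frac12\sum_B\PP(\rho_{kj})-\sum_{\rm external}\T_{kj}\,u_k\cdot e_{kj}+O(D^{-\kappa}\psi_1).
\]
The left side is $O(\phi)$. We have $\PP\ge0$, and every cable of tension at least $M\phi$ has $u_k\cdot e_{kj}\ge\frac15$. Hence $\psi_1\lesssim\phi$, and (2)--(4) follow.

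Finally, suppose that $\psi$ is the tension of a long cable, with $q_{kj}>\sqrt D$. Then $\F(\rho_k)\ge e^{\sqrt D/2}\psi$, and the cable is external to the ring of $k$. So $\psi\lesssim\phi$ by (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
Suppose that $\phi<e^{-\theta'D}$. By Lemma \ref{one}, some $k$ has $\rho_k\le D+C$, and so it lies in a ring. By Lemma \ref{ring}(1), its two neighbors are at distance $(\sqrt3+o(1))D$ from each other. They form an external cable, which contradicts Lemma \ref{ring}(2). Thus $\phi\ge e^{-\theta'D}$.

Let $A$ be the set of cables with $\T_{kj}>M_1\phi$. We take the constant $M_1\ge M$ so large that $A$ contains no long or external cable, and no cable with $\rho_k\ge\Lambda$. Lemma \ref{key} gives
\begin{equation}\label{Akey}
\sum_A\T_{kj}|q_{kj}|\lesssim D^{1-\kappa}\phi .
\end{equation}
If $k$ lies in no ring, then $\rho_k\ge\Lambda-\sqrt D$.

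Every cable satisfies $\PP(\rho_{kj})\lesssim\phi$. This is clear outside $A$, and it is Lemma \ref{ring}(2) in a ring. The remaining cables have $\rho_{kj}\ge\Lambda-2\sqrt D$, and we use $\PP\lesssim e^{-D/3}\F$. It follows that
\[
\bar m_k:=\F(\rho_k)-\frac12\sum_{j:(k,j)\in A}\F(\rho_{kj})=O(\phi)
\]
for all $k$. We write
\begin{align*}
-\nabla U={}&\sum_k\bar m_k\nabla\rho_k-\frac12\sum_A\F(\rho_{kj})\nabla q_{kj}\\
&-\sum_{j<k,\ (j,k)\notin A}\F(\rho_{jk})\nabla\rho_{jk}-\sum_{j<k}\PP(\rho_{jk})\nabla\rho_{jk},
\end{align*}
and check \eqref{dec} term by term.
\begin{itemize}
\item If $k$ lies in no ring, take $c_i=1$. We have $|\bar m_k||\rho_k-\Lambda|\lesssim\sqrt D\phi$, since $\bar m_k=\F(\rho_k)$ when $\rho_k\ge\Lambda$.
\item On a ring, Lemma \ref{ring}(3) lets us replace $\nabla\rho_k$ by $\nabla(\rho_k-\rho_{k_0})$, with total error $O(\phi/D)$. Here $c_i=0$ and $|\rho_k-\rho_{k_0}|\lesssim1$.
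\item In the second sum take $c_i=0$ and use \eqref{Akey}.
\item In the third sum take $c_i=1$. Here $\rho_{jk}\ge\Lambda-C$, so $\F(\rho_{jk})|\rho_{jk}-\Lambda|\lesssim\phi$.
\item In the last sum take $c_i=1/\gamma$. The two-sided bounds on $\PP$ in Lemma \ref{pair}, together with $\PP\lesssim\phi$, give $\PP(\rho_{jk})|\rho_{jk}-\Lambda/\gamma|\lesssim\phi\log D$.
\end{itemize}
The first bound in \eqref{dec2} is now clear. For the second, $h=G/\F$ satisfies $|h-1|+|h'|\lesssim1/r$. By \eqref{Akey},
\[
\sum_kG(\rho_k)-\frac12\sum_AG(\rho_{kj})=\sum_k\bar m_k+O(D^{-\kappa}\phi),
\]
and the rings contribute $O(\phi/D)$ to the right side. Outside $A$ we have $G=\F+O(\phi/D)$. Finally, $P(\rho_{jk})\ge\PP(\rho_{jk})/\gamma-C\phi/D$ by \eqref{P} and $\phi\ge e^{-\theta'D}$.
\end{proof}

\section{A rough decomposition}
Let $z$ satisfy \eqref{ode} with $D$ large. Proposition \ref{static}, with equality in \eqref{phi}, gives
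\begin{equation}\label{grad}
|\nabla U|\gtrsim e^{-\theta'D},\qquad U\lesssim|\nabla U|,\qquad\dot z=-\nabla U+O(e^{-cD}|\nabla U|).
\end{equation}
In particular $U$ is strictly decreasing. Along a solitary wave $U\to0$, and therefore $U>0$.

\subsection{Estimates for $D$}
Let $\dot L=\F(L)$, with $L(0)=R$ large.

\begin{lemma}\label{apriori}
Assume \eqref{ode} and $U>0$ on $[0,T]$. Assume also that $U(0)\lesssim\F(R)$ and $D(0)\ge R-C$. Then, uniformly in $T$,
\[
U\lesssim\F(L),\qquad|z(t)-z(0)|\lesssim1+L-R,\qquad D\ge L/\theta'-C.
\]
\end{lemma}

\begin{proof}
By \eqref{grad}, $\frac d{dt}U^{-1}\gtrsim1$, whereas $\frac d{dt}\F(L)^{-1}\sim1$. This gives the first bound. An interval on which $L$ increases by at most $1$ has length $O(1/\F(L))$, and on it $\int|\dot z|^2\lesssim\F(L)$. So $z$ moves by $O(1)$ there, which gives the second bound, and also the third while $L\le R+1$.

If $L$ increases by exactly $1$, the interval contains a time at which $|\nabla U|\lesssim\F(L)$. At that time $\theta'D\ge L-C$ by \eqref{grad}, and the third bound follows.
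\end{proof}

For a solitary wave we shift the time origin and take $R=D(0)$. The barycenter $\bar z=\frac1{n+1}\sum_kz_k$ converges, since $|\dot{\bar z}|\lesssim e^{-\theta D}\le t^{-\theta/\theta'+o(1)}$.

\subsection{A Lyapunov-function argument}
Put $x_k=(z_k-\bar z)/L$, $\tau=\log L$ and $\hat U=U/\F(L)$. In this section a prime on a function of time denotes $d/d\tau$. For $\mathfrak c\in\R$ define
\[
\Psi=\tfrac12|x|^2-\mathfrak c+\hat U/L+L^{-\kappa/2}.
\]

\begin{proposition}\label{loj}
Assume \eqref{ode} on an interval where $0<\hat U\lesssim1$, $|x|\lesssim1$, $D\ge L/2$ and $L$ is large. Then $\Psi$ is decreasing. Moreover there are $\sigma\in(0,\frac12)$ and $\epsilon_1>0$, depending on $\mathfrak c$, such that the following holds. If $|\Psi|\le\epsilon_1$ on $[\tau_1,\tau_2]$, then on that interval
\begin{equation}\label{length}
\Psi'\le-c|\Psi|^{2-2\sigma},\qquad\int_{\tau_1}^{\tau_2}|x'|\,d\tau\lesssim|\Psi(\tau_1)|^\sigma+|\Psi(\tau_2)|^\sigma .
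\end{equation}
\end{proposition}

\begin{proof}
Let $V=x+x'$. By \eqref{grad}, $V$ equals $-\nabla U/\F(L)$ up to a relative error $O(e^{-cL})$. Use Proposition \ref{static} with $\phi=\max(\F(L),|\nabla U|+e^{-\theta D})$. Then $\phi/\F(L)\lesssim1+|x'|$ and $0\le L-\Lambda\lesssim1+|x'|$. With $\mu_i=\lambda_i/\F(L)$ and $\mathfrak e=L^{-\kappa}(1+|x'|^2)$, we get
\begin{equation}\label{V}
V=\sum_i\mu_i\nabla g_i(x)+O(\mathfrak e),\qquad\sum_i|\mu_i||g_i(x)-c_i|\lesssim\mathfrak e,
\end{equation}
and $\hat U\le\sum_i\mu_ic_i+C\mathfrak e$. Since $x\cdot\nabla g_i=g_i$, it follows that $\hat U\le x\cdot V+C\mathfrak e$.

By \eqref{grad} and Lemma \ref{pair}, $(\hat U/L)'=-|V|^2+\hat U+O(\mathfrak e)$. Hence
\[
\bigl(\tfrac12|x|^2+\hat U/L\bigr)'\le x\cdot x'-|V|^2+x\cdot V+C\mathfrak e=-|x'|^2+C\mathfrak e .
\]
Thus $\Psi'\le-cy^2$, where $y=|x'|+L^{-\kappa/4}$.

We claim that $|\Psi|^{1-\sigma}\lesssim y$ when $|\Psi|$ is small. Let $\epsilon=|\frac12|x|^2-\mathfrak c|$. We may assume that $|x'|\le1$ and $\epsilon\ge L^{-\kappa/2}$. Apply Lemma \ref{vf} to $\frac12|x|^2-\mathfrak c$ and the functions $g_i-c_i$.

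If $|g_i(x)-c_i|\le\epsilon$, then $|\mu_i\nabla g_i\cdot v|\lesssim L^{-\kappa}$ by \eqref{V}. For the other $i$, \eqref{V} gives $|\mu_i|\lesssim L^{-\kappa/2}$. Therefore
\[
\epsilon/2\le|x\cdot v|\le|x'||v|+|V\cdot v|\lesssim|x'|\epsilon^\sigma+L^{-\kappa/2}.
\]
Since $|\Psi|\le\epsilon+CL^{-\kappa/2}$, the claim follows. It gives the first part of \eqref{length}. It also gives $-(\operatorname{sgn}(\Psi)|\Psi|^\sigma)'\gtrsim y$ away from the at most one zero of $\Psi$, and we integrate.
\end{proof}

\subsection{The limit configuration}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By Lemma \ref{apriori}, Proposition \ref{loj} applies for large $t$. As $\Psi$ is decreasing and bounded below, $\frac12|x|^2$ has a limit, which we take as $\mathfrak c$. Then $\int^\infty|x'|\,d\tau<\infty$. So $x$ converges to some $\xi$, whose points are distinct and have sum zero. Put $\omega_k=\xi_k-\xi_0$ and $b=\frac1{n+1}\sum_k\omega_k=-\xi_0$.

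We work along a sequence of times at which $x'\to0$, and pass to subsequences freely. Along it,
\[
X_k/\F(L)\to\omega_k-b,\qquad\phi\sim\F(L),\qquad\Lambda=L+O(1).
\]

Step 1: $|\omega_k|\le1$. Suppose that $|\omega_k|=\max_j|\omega_j|>1$. Then $\F(\rho_k)=o(\phi)$, and $u_k\cdot e_{kj}>0$ for all $j$ by \eqref{cos}. So \eqref{X} gives $\omega_k\cdot(\omega_k-b)\le0$. This contradicts $|b|\le\frac n{n+1}|\omega_k|$.

Step 2: $\omega\in\mathcal K_n$. Suppose that there is a ring $H$ along the sequence. An external cable either has tension $o(\phi)$ or satisfies $\rho_{kj}/L\to1$. In the second case $u_k\cdot e_{kj}>0$ by \eqref{cos} and Step 1. Lemma \ref{ring}(1),(4) then give $\sum_H|\omega_k|\le0$, which is false.

So there is no ring, and $\rho_k\ge\Lambda-\sqrt D$ for all $k$. Hence $|\omega_k|=1$. Lemma \ref{one} then gives $|\omega_j-\omega_k|\ge1$. In particular $D/\log t\to1$, which gives the bound on $\ve$.

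Step 3: $\omega\in\overline{\mathcal S_n}$. Fix $k$, and let $j$ minimize $\rho_{kj}$. We claim that $\rho_{kj}>\rho_k$. This is clear if $|\omega_j-\omega_k|>1$, so assume $|\omega_j-\omega_k|=1$.

In \eqref{test}, the terms with $|\omega_i-\omega_k|>1$ are $o(\phi)$. For the other $i$ we have $\delta_{ki}=o(D)$, and hence $\T_{ki}\delta_{ki}=o(D\phi)$: use \eqref{Akey} if the cable is in $A$, and $\T_{ki}\lesssim\phi$ otherwise. The same bound holds for $\T_{ki}\delta_{kj}\le\T_{kj}\delta_{kj}$. So by \eqref{angle}, the sum in \eqref{test} is at least $-o(\phi)$.

Since $\omega\in\mathcal K_n$, we have $|b|^2\le\frac n{2(n+1)}<\frac12$. Therefore
\[
\frac{X_k\cdot(u_k+e_{kj})}{\F(L)}\to(\omega_k-b)\cdot(2\omega_k-\omega_j)\ge\frac32-\sqrt3|b|>0.
\]
Thus $\F(\rho_k)>\T_{kj}\ge\F(\rho_{kj})$, which proves the claim.

It follows that in every triangle $z_0z_jz_k$ the side $z_jz_k$ is strictly the longest. So the angle at $z_0$ exceeds $\pi/3$, and $(u_1,\dots,u_n)\in\mathcal S_n$ along the sequence.
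\end{proof}

Along the same sequence, divide \eqref{X} by $\max(\F(L),\max\T_{jk})$ and project orthogonally to $u_k$. In the limit we obtain numbers $w_0\ge0$ and $w_{jk}=w_{kj}\ge0$, not all zero, such that $w_{jk}=0$ unless $|\omega_j-\omega_k|=1$, and
\begin{equation}\label{FJ}
w_0\Pi_kb+\sum_jw_{jk}\Pi_k\omega_j=0\qquad(1\le k\le n).
\end{equation}
Here $\Pi_k$ is the orthogonal projection onto $\omega_k^\perp$.

\begin{lemma}\label{five}
Let $2\le n\le5$. If $\omega\in\mathcal K_n$ satisfies \eqref{FJ} with weights as above, then $w_0>0$ and $b=0$. Moreover $\overline{\mathcal S_n}=\mathcal K_n$.
\end{lemma}

\begin{proof}
Call $\{j,k\}$ an edge if $w_{jk}>0$. Multiply \eqref{FJ} by $b$ and sum over a connected component $\mathcal C$ of this graph:
\begin{equation}\label{sum}
w_0\sum_{k\in\mathcal C}|\Pi_kb|^2+\frac12\sum_{\text{edges of }\mathcal C}w_{jk}\,b\cdot(\omega_j+\omega_k)=0.
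\end{equation}
For an edge put $m=\omega_j+\omega_k$, so that $|m|^2=3$. If a third index $i$ is joined to $j$ or $k$, then $\omega_i\cdot m\ge0$. If it is joined to both, then $\omega_i\cdot m=1$. Any sum of at most two of the vectors has norm at most $\sqrt3$. Since $(n+1)b\cdot m=3+\sum_{i\ne j,k}\omega_i\cdot m$ and $n\le5$, we conclude:
\begin{itemize}
\item $b\cdot m\ge0$ if the edge is not isolated;
\item $b\cdot m>0$ if both of its endpoints have another neighbor.
\end{itemize}

If $w_0=0$, there is an edge, and by \eqref{FJ} no vertex has degree one. This contradicts \eqref{sum}. In particular, for any $\omega\in\mathcal K_n$, no nontrivial nonnegative combination of the gradients on $(S^{d-1})^n$ of the distances equal to $1$ vanishes. By Gordan's alternative, some tangent vector increases all these distances. Hence $\omega\in\overline{\mathcal S_n}$.

Now suppose that $b\ne0$. By \eqref{sum}, each component with an edge has an edge with $b\cdot m<0$, and so it consists of that edge alone. For such an edge, \eqref{FJ} gives $w_0b=-w_{jk}m$, so $m\cdot b/|b|=-\sqrt3$. An isolated vertex has $\omega_k=\pm b/|b|$, and the sign $+$ occurs at most once. As $n\ge2$, we get $(n+1)|b|=\sum_k\omega_k\cdot b/|b|\le0$, a contradiction.
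\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
For $n\le5$ use Lemma \ref{five}. If $\omega\in\mathcal S_n$ and $n\geq3$, then \eqref{FJ} says that $b$ is parallel to every $\omega_k$. These vectors are not collinear, so $b=0$.
\end{proof}

\section{A sharp decomposition}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
We use $s=L$ as the time variable, and now a prime denotes $d/ds$. Put
\[
a_k=\rho_k-s,\qquad w_k=\F(\rho_k)/\F(s),\qquad W=\sum_kw_ku_k.
\]
Since $\omega\in\mathcal S_n$, all tensions and the error in \eqref{ode} are $O(e^{-\delta s}\F(s))$ for some $\delta\in(0,\frac14)$. So, up to errors $O(e^{-\delta s})$,
\begin{equation}\label{sharp}
z_0'=-W,\qquad z_k'=w_ku_k,\qquad a_k'=w_k-1+u_k\cdot W,\qquad u_k'=O(|W|/s).
\end{equation}
Define $\U:\R^n\to\R^d$ by $\U a=\sum_ka_k\omega_k$.

Step 1: $a\to0$. Let $y_k=e^{-a_k}-1$. We have $w_k=e^{-a_k}(1+o(1))$ and $\sum_ku_k\to0$. Hence $a'=(I+\U^{\mathsf T}\U)y+o(1+|y|)$, and
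\[
\Bigl(\sum_k(e^{-a_k}-1+a_k)\Bigr)'=-y\cdot a'\le-\tfrac12|y|^2+o(1).
\]
The function being differentiated is nonnegative, and $|y|$ is bounded away from $0$ whenever that function is. It therefore tends to $0$, and so does $a$.

Step 2: exponential decay. Put
\[
\zeta=\frac1s\sum_k\rho_ku_k,\qquad\hat a=a-(I+\U^{\mathsf T}\U)^{-1}\U^{\mathsf T}\zeta .
\]
Both tend to $0$. As $w_k-1=-a_k(1+o(1))$, we have $W=\zeta-\U a+o(|a|)$. Also $(s\zeta)'=(n+1)W+O(e^{-\delta s})$. Hence \eqref{sharp} gives
\begin{align*}
\hat a'&=-(I+\U^{\mathsf T}\U)\hat a+o(|\hat a|+|\zeta|)+O(e^{-\delta s}),\\
s\zeta'&=\bigl((n+1)(I+\U\U^{\mathsf T})^{-1}-I\bigr)\zeta+o(|\zeta|)+O(|\hat a|+e^{-\delta s}).
\end{align*}
The matrix $\U\U^{\mathsf T}$ is nonnegative, with trace $n$ and rank at least two. So its eigenvalues are less than $n$, and the matrix acting on $\zeta$ is positive definite. For some $C_1$ we thus have
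\begin{align*}
(|\hat a|^2)'&\le-|\hat a|^2+o(|\zeta|^2)+Ce^{-2\delta s},\\
s(|\zeta|^2)'&\ge c|\zeta|^2-C_1|\hat a|^2-Ce^{-2\delta s}.
\end{align*}
It follows that $|\zeta|^2-C_1s^{-1}|\hat a|^2-e^{-\delta s}$ is nondecreasing for large $s$. Since it tends to $0$, it is nonpositive. Inserting this in the first inequality, we get $|\hat a|^2+|\zeta|^2\lesssim e^{-\delta s}$.

Hence $|a|+|W|\lesssim e^{-\delta s/2}$. By \eqref{sharp}, $z_0$ and $u_k$ converge at this rate. Since $z_k=z_0+(s+a_k)u_k$, the expansion follows after decreasing $\delta$. Finally, $\|\ve\|\lesssim\F(D)\sim\F(L)\sim t^{-1}$.
\end{proof}

\section{Construction of $(1,n)$-sign solitary waves}
\subsection{A boundary value problem}
Let $\omega^*:[R_0,\infty)\to\mathcal S_n$ be continuous, with
\begin{equation}\label{path}
|\omega_j^*(\lambda)-\omega_k^*(\lambda)|\ge1+\lambda^{-1/2}\qquad(j\ne k).
\end{equation}
We take $\delta_0\le1/R_0$.

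\begin{proposition}\label{bvp}
Let $R$ be large. For every $T\ge0$ there is a solution, modulated on $[0,T]$, such that
\[
z_0(0)=0,\qquad\rho_k(0)=R,\qquad u_k(T)=\omega_k^*\bigl(\min_j\rho_j(T)\bigr).
\]
It satisfies the hypotheses of Lemmas \ref{reduction} and \ref{apriori} uniformly in $T$ and $R$. Along some sequence $T\to\infty$, these solutions converge locally uniformly in time to a $(1,n)$-sign solitary wave.
\end{proposition}

\begin{proof}
The unknowns are $z_1(0),\dots,z_n(0)\in\R^d$, $\lambda\in\R^n$ and $h\in\R^{n+1}$. Put $z_0(0)=0$ and take the data
\[
\vec u(0)=\Bigl(Q_\Sigma,\ \Pi\sum_{k=0}^nh_kY(\cdot-z_k(0))\Bigr),
\]
where $\Pi$ is the $L^2$ projection orthogonal to all the $\partial_lQ_k$. The orthogonality in \eqref{mod} holds at $t=0$. For $D(0)>1/\delta_0$ we have $\beta^+(0)=\mathsf Mh$ with $\mathsf M$ close to the identity, and $\|\ve(0)\|\sim|h|$.

Let $\mathcal O$ be the set of $(z(0),\lambda,h,T)$ such that $\min_j\lambda_j>1/\delta_0$ and the solution is modulated on $[0,T]$, starting from these centers. By local well-posedness $\mathcal O$ is relatively open in $\{T\ge0\}$, and the map
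\[
\Theta=\Bigl(\bigl(z_k(T)-z_0(T)-\lambda_k\omega_k^*(\min_j\lambda_j)\bigr)_k,\ \bigl(|z_k(0)|-R\bigr)_k,\ \beta^+(T)\Bigr)
\]
is continuous on it. For fixed $T$, its domain and target have the same dimension.

Step 1: a priori bounds. At a zero of $\Theta$, Lemma \ref{reduction} applies. At time $T$ we have $\rho_{jk}^2=(\rho_j-\rho_k)^2+\rho_j\rho_k|u_j-u_k|^2$. With $\rho=\min_j\rho_j(T)$, \eqref{path} gives $\rho_{jk}\ge\rho+\sqrt\rho$. Hence
\begin{equation}\label{UT}
U(T)\ge\tfrac12G(\rho)>0.
\end{equation}
As $U$ is decreasing, it is positive on $[0,T]$. From $\rho_k(0)=R$ and $U(0)>0$ we get $U(0)\le nG(R)$ and $D(0)\ge R-C$. Lemmas \ref{apriori} and \ref{reduction} now give
\begin{equation}\label{bounds}
D\ge L/2\ge R/2,\qquad\|\ve\|\lesssim\F(L/2),\qquad|z|\lesssim L\qquad\text{on }[0,T].
\end{equation}
For large $R$ these bounds are strictly stronger than the inequalities defining $\mathcal O$. By continuous dependence they pass to limits of zeros. So the zeros of $\Theta$ with $T$ in a bounded interval form a compact subset of $\mathcal O$. By homotopy invariance, the Brouwer degree of $\Theta(\cdot,T)$ at $0$ does not depend on $T$.

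Step 2: the degree. For $T=0$ the only zero is $z_k(0)=R\omega_k^*(R)$, $\lambda_k=R$, $h=0$. Replace the variable $z_k(0)$ by $y_k=z_k(0)-\lambda_k\omega_k^*(\min_j\lambda_j)$, which is a homeomorphic change of variables. Then $\Theta$ is the value at $s=1$ of
\[
\bigl(y,\ (|sy_k+\lambda_k\omega_k^*|-R)_k,\ (1-s)h+s\mathsf Mh\bigr),\qquad0\le s\le1 .
\]
This homotopy has no other zero, and at $s=0$ it equals $(y,(\lambda_k-R)_k,h)$. So the degree is $\pm1$, and a zero exists for every $T$.

The initial data lie in a compact set, so they converge along a sequence $T\to\infty$. By \eqref{bounds} and continuous dependence, the limit solution is global and satisfies \eqref{bounds} for all $t\ge0$. It is therefore a $(1,n)$-sign solitary wave.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmA}]
If a solitary wave exists, then $\mathcal S_n\neq\emptyset$ by Theorem \ref{thmB}(1). Conversely, if $\mathcal S_n\ne\emptyset$, apply Proposition \ref{bvp} with $\omega^*$ constant.
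\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
By Theorem \ref{thmB} and Lemma \ref{five}, it suffices to realize a balanced $\omega\in\overline{\mathcal S_n}$. The set $\mathcal S_n$ is semialgebraic, so the curve selection lemma gives a path in $\mathcal S_n$ tending to $\omega$. Running along it slowly enough, we obtain $\omega^*$ satisfying \eqref{path} with $\omega^*(\lambda)\to\omega$.

Apply Proposition \ref{loj} with $\mathfrak c=n/2$ to the solutions of Proposition \ref{bvp}. At $t=0$ we have $|x|^2\le\sum_k\rho_k^2/R^2=n$. Hence $\Psi\le CR^{-\kappa/2}\le\epsilon_1$ there, for a fixed large $R$.

At $t=T$, \eqref{UT} and $U\lesssim\F(L)$ give $\rho_k\ge L-C$. So $u_k(T)\to\omega_k$ as $T\to\infty$. Since $\omega$ is balanced, at $t=T$ we have
\[
\sqrt n\,|x|\ge\sum_{k\ge1}x_k\cdot\omega_k=\sum_{k\ge1}(x_k-x_0)\cdot\omega_k\ge n-o(1).
\]
Thus $\Psi\ge-o(1)$ at $t=T$, where $o(1)$ refers to $T\to\infty$.

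By monotonicity, $|\Psi|\le\epsilon_1$ on $[0,T]$ for large $T$. The first part of \eqref{length} gives $\Psi(\tau)\lesssim(\tau-\log R)^{-1/(1-2\sigma)}$. The second part, together with $D\ge L/2$, then gives
\[
|u_k(t)-u_k(T)|\lesssim\bigl(\log(L(t)/R)\bigr)^{-\sigma/(1-2\sigma)}+o(1)\qquad(0<t\le T).
\]
Let $T\to\infty$ and then $t\to\infty$. The limit solution has $u_k(t)\to\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Identify $\R^d$ with $\mathbb C\times\R\times\R^{d-3}$. For latitudes $\varphi_1,\varphi_2\in[-90^\circ,90^\circ]$ and $1\le j\le5$, consider
\begin{equation}\label{family}
\begin{gathered}
\omega_j=(e^{2\pi ij/5}\cos\varphi_1,\sin\varphi_1,0),\qquad\omega_{5+j}=(e^{2\pi ij/5}\cos\varphi_2,\sin\varphi_2,0),\\
\omega_{11}=(0,1,0).
\end{gathered}
\end{equation}
We have $2\sin36^\circ\cos31^\circ>1>2\sin36^\circ\cos32^\circ$. So $\varphi_1=-31^\circ$ and $\varphi_2=29.5^\circ$ give an element $\omega^*\in\mathcal S_{11}$.

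On the other hand, every element of $\mathcal K_{11}$ of the form \eqref{family} has $|\varphi_1|,|\varphi_2|<32^\circ$ and $|\varphi_1-\varphi_2|\ge60^\circ$. The vertical component of its sum is therefore at least
\[
1+5(\sin28^\circ-\sin32^\circ)>0.69 .
\]
It thus suffices to construct a solitary wave whose limit configuration has the form \eqref{family}.

Let $\Gamma\subset O(d)$ be generated by the dihedral group of the pentagon, acting on $\mathbb C$, and by the sign changes of the last $d-3$ coordinates. It permutes the points of $\omega^*$. It therefore acts linearly on the unknowns and on the target of $\Theta$, for the constant path $\omega^*$. By uniqueness for the Cauchy problem and for the modulation, $\Theta$ maps invariant vectors to invariant vectors. The proof of Proposition \ref{bvp} applies without change on the invariant subspaces, and it produces $\Gamma$-invariant solutions.

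For these solutions, $z_0$ and $z_{11}$ lie on the vertical axis, and $z_5,z_{10}\in\R\times\R\times\{0\}$. Since $D>0$, the points $z_5$ and $z_{10}$ never meet the axis, and $z_{11}$ never meets $z_0$. The directions have the form \eqref{family} at time $T$, and by continuity they have this form at all earlier times. The form is preserved as $T\to\infty$ and then $t\to\infty$. Hence $b\neq0$.
\end{proof}

\end{document}
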